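\documentclass[11pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\tri}{\mathbin{\triangleleft}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
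\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sJ}{\mathsf J}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\tq}{\widetilde q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The Garoufalidis--Kashaev Invariants as Quantum Group Invariants:\\
A Weyl Groupoid Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garoufalidis and Kashaev construct knot invariants from Nichols algebras
with automorphisms.  Liu identified one sequence of them, \(V_n\), with
the colored Links--Gould invariants.  We identify all the invariants that
come from Nichols algebras of diagonal type, in every rank and over every
field.  Each is a product of invariants of simple modules over generalized
quantum groups, and a nontrivial factor forces its root system to be
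finite.  In characteristic zero, only Heckenberger's list therefore
occurs.  The invariants are unchanged by the reflections of the Weyl
groupoid, and they include the Reshetikhin--Turaev invariants of all
finite-dimensional simple weight modules of quantum groups and
supergroups.  For an arbitrary connected graded braided Hopf algebra, we
prove that the invariant is scalar and that its left and right versions
agree.  As applications, we extend the identity \(V_n=LG^{(n)}\) to links
with independently colored components, evaluate \(V_n\) at all roots of
unity, and prove the conjecture of Kashaev and Mangazeev on exterior
algebras and \(\mathfrak{gl}(N|1)\).
\end{abstract}

\tableofcontents

\section{Introduction}

Garoufalidis and Kashaev \cite{GK} obtain rigid \(R\)-matrices, and hence
endomorphism-valued knot invariants, from a braided Hopf algebra with an
automorphism.  The Reshetikhin--Turaev construction starts instead from
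modules over a quantum group.  Liu \cite{Liu} showed that the two meet for
one Nichols algebra of rank two: its invariants \(V_n\) are the colored
Links--Gould invariants.  This paper carries out the comparison for every
Nichols algebra of diagonal type and shows which of these algebras can
contribute.

The comparison passes through three identifications:
\[
\begin{gathered}
\text{\(R\)-matrix of a Nichols algebra with an automorphism}\\
\longleftrightarrow
\text{braiding of a Yetter--Drinfeld module of shifted degree}\\
\longleftrightarrow
\text{braiding of a simple lowest weight module}\\
\xrightarrow{\ \text{reflections}\ }
\text{the same module for another system of simple roots}.
\end{gathered}
\]

Two obstacles appear in this generality.  The root system is not known in
advance to be finite, so we cannot compute a universal \(R\)-matrix from a
PBW basis.  We use instead the fact that the braiding of two simple modules
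is determined by its restriction to a lowest weight vector.  Also, a change
of simple roots does not act on each strand separately.  We therefore
construct it as a braided monoidal functor, which carries cups, caps and
mixed crossings along with the braiding.

\subsection{Related work and scope}

The invariants \(V_n\), and the invariants \(\Lambda_\omega\) attached to
roots of unity, were introduced in \cite{GK}.  The identity
\(V_n=LG^{(n)}\) was conjectured in \cite[Conjecture~1.4]{ColoredLG}.  It
was proved for \(n=1\), including links, in \cite{Skein}, for \(n=2\) and
knots in \cite{ColoredLG}, and for all \(n\) and knots in \cite{Liu}, where
the endomorphism defining \(V_n\) was also shown to be scalar.  The
invariants \(V_1\), \(\Lambda_1\) and \(\Lambda_{-1}\) were extended to
links in \cite{Links}.  Colored Links--Gould invariants of links go back to
Geer and Patureau-Mirand \cite{GP} and are studied in \cite{GY}.  Outside
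diagonal type, Kashaev and Mangazeev \cite{KM} conjectured that deformed
exterior algebras give the Links--Gould invariants of
\(\mathfrak{gl}(N|1)\).  Garoufalidis and Li \cite{FK} observed by
computation that the invariant of the Fomin--Kirillov algebra
\(\mathrm{FK}_3\) is scalar and that its left and right versions agree.

Several of our tools are known.  Highest weights appear as an extra degree
in Rosso's work \cite{Rosso}, and automorphisms are combined with Drinfeld
doubles in \cite{LNV}.  Twisting by a bicharacter is due to Reshetikhin
\cite{Res}, and a twist of this kind is the main step in \cite{Liu}.
Heckenberger introduced the Weyl groupoid of a Nichols algebra, classified
the finite ones in characteristic zero, and constructed Lusztig
isomorphisms \cite{H06,H09,H10}.  That a reflection preserves the braided
category of Yetter--Drinfeld modules is due to Heckenberger--Schneider
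\cite{HS} and Barvels--Lentner--Schweigert \cite{BLS}; see also
\cite{Wolf}.  Our reflection functor is a version of theirs.  We give a
direct construction because we need its effect on lowest weights.  Azam,
Yamane and Yousofzadeh \cite{AYY} list the finite-dimensional simple
modules under the assumption that the root system is finite.  Here that
finiteness is a conclusion.

The contribution of this paper consists of the four theorems below.  Their
proofs do not depend on the main theorem of \cite{Liu}, which they recover.

\subsection{Main results}

Let \(\kk\) be a field and let \(\cC\) be the braided category of comodules
over a coquasitriangular Hopf algebra.  This includes graded vector spaces
with a diagonal braiding and Yetter--Drinfeld modules over finite groups.
Let \(H=\bigoplus_{k\ge0}H^k\) be a graded Hopf algebra in \(\cC\) that is
connected, \(H^0=\kk\), and let \(\phi\) be a graded automorphism.  By
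\cite[Theorem~3.5]{GK}, \(H\) is both a right and a left Yetter--Drinfeld
f-module over itself.  A \emph{coloring module} is a nonzero
finite-dimensional graded submodule of the right one or quotient of the
left one.  A coloring module \(Y\) gives an invariant
\(J_Y(K)\in\End(Y)\) of oriented knots.

Suppose that \(H=\fB\) is a Nichols algebra of diagonal type, with
generators \(x_i\), \(i\in I\), braiding
\(x_i\ot x_j\mapsto q_{ij}x_j\ot x_i\), and \(\phi(x_i)=t_ix_i\).  Put
\(\tq_{ij}=q_{ij}q_{ji}\).  The Dynkin diagram has vertices labeled
\(q_{ii}\), and an edge labeled \(\tq_{ij}\) whenever \(i\ne j\) and
\(\tq_{ij}\ne1\).  We call \(\mathbf d=(q_{ii},\tq_{ij};t_i)\) the
\emph{marked diagram}.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(Y\) be a coloring module of a Nichols algebra of diagonal type with
marked diagram \(\mathbf d\).  Then \(J_Y(K)=\sJ_K(\mathbf d)\id_Y\) for a
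scalar that depends only on \(K\) and \(\mathbf d\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\sJ_K(\mathbf d)\) is the invariant of a finite-dimensional simple
lowest weight module over the Drinfeld double.  It is the product of the
invariants of the connected components of \(\mathbf d\).  A component on
which all \(t_i=1\) contributes \(1\).
\item Every other component admits all iterated reflections and has a
finite Weyl groupoid.  In characteristic zero, it therefore has rank one or
appears in Heckenberger's classification \cite{H09}.
\item \(\sJ_K(\mathbf d)\) is unchanged by the reflections
\eqref{eq:reflection} of marked diagrams.
\item Conversely, let \(M\) be a finite-dimensional simple weight module of
a quantum group or supergroup, as in Section~\ref{sec:supergroups}, with
parameter \(Q\) generic or a root of unity.  If \(\nu\) is its lowest
weight, then its Reshetikhin--Turaev knot invariant is \(\sJ_K(\mathbf d)\)
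for
\[
 q_{ij}=(-1)^{\bar\alpha_i\bar\alpha_j}Q^{(\alpha_i,\alpha_j)},
 \qquad t_i=Q^{2(\nu,\alpha_i)}.
\]
\end{enumerate}
\end{theorem}

In characteristic zero, (i) and (ii) combine with the lists of
\cite{H09,AYY} to enumerate all Garoufalidis--Kashaev invariants of diagonal
type.  Scalarity needs neither a diagonal braiding nor a simple module.

\begin{theorem}[Scalarity]\label{thm:scalar}
For every connected graded \((H,\phi)\) and every coloring module \(Y\), the
endomorphism \(J_Y(K)\) is a scalar multiple of the identity.  The scalar is
the same for all coloring modules, left or right.
\end{theorem}

This proves the two observations on \(\mathrm{FK}_3\) mentioned above.

For the applications, let \(\kk=\mathbb C\) and let \(Q=e^\hbar\) not be a
root of unity.  Let \(V(n-1,\gamma)\) be the \(4n\)-dimensional
\(U_Q(\mathfrak{sl}(2|1))\)-module with an even highest weight vector of
weight \((n-1,\gamma)\).  We assume that it is typical, that is,
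\(Q^{2\gamma}\ne1\ne Q^{2\gamma+2n}\).  Let \(\beta\) be a braid whose
closure has \(s\) components, with colors \((n_k,\gamma_k)\) and linking
numbers \(\lk_{kl}\).  Let \(LG(\beta)\) be the Reshetikhin--Turaev scalar of
the zero-framed closure with the first strand left open.  Let \(V(\beta)\) be
the partial trace \eqref{eq:trace} of the Garoufalidis--Kashaev braid
operator on the modules \(Y_{n_k}\), taken with
\((t_1,t_2)=(Q^{-2\gamma_k-2n_k},Q^{2\gamma_k})\).

\begin{theorem}[Links and roots of unity]\label{thm:Vn}
For every colored braid,
\begin{equation}\label{eq:links}
 LG(\beta)=(-1)^{s-1}\,
 Q^{-2\sum_{k<l}\lk_{kl}(2\gamma_k\gamma_l+n_k\gamma_l+n_l\gamma_k)}\,
 V(\beta).
\end{equation}
For every knot \(K\), every \(n\ge1\) and every root of unity \(\omega\),
\begin{align}
 V_{n,K}(Q^{2\gamma+n},Q^2)&=LG^{(n)}_K(Q^\gamma,Q),\label{eq:knots}\\
 V_{n,K}(t,\omega)&=\Lambda_{\omega,K}(\omega^{-n/2}t^{-1},\omega^{-n/2}t).
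 \label{eq:duality}
\end{align}
\end{theorem}

Equation \eqref{eq:knots} is Liu's theorem, in the form conjectured in
\cite{ColoredLG}.  Our braiding has Cartan factor \(Q^{(\cdot,\cdot)}\).  The
mirror image in \cite{Liu} comes from taking the opposite factor as
standard.  The two families in \eqref{eq:duality} are those of
\cite[Section~7]{GK}.

\begin{theorem}[Exterior algebras]\label{thm:KM}
Let \(\Lambda_{\mathsf p}(\mathbb C^N)\) be the deformed exterior algebra of
\cite{KM}, with \(\mathsf p=Q^{-2}\), and let \(\phi\) scale its generators
by \(Q^{2(\gamma+N-1)}\), with \(\gamma\) generic.  Its knot invariant is the
Links--Gould invariant of the \(2^N\)-dimensional
\(U_Q(\mathfrak{gl}(N|1))\)-module of highest weight \((0,\dots,0,\gamma)\).
\end{theorem}

\subsection{Outline of the proof}

Section~\ref{sec:degree} absorbs the automorphism into the braiding and
proves Theorem~\ref{thm:scalar}.  Section~\ref{sec:lowest} describes the
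simple modules in diagonal type and compares them with modules over quantum
supergroups.

Section~\ref{sec:stages} contains the main technical step.  It describes a
module in two stages, first over a subdiagram and then over the remaining
vertices.  The second stage uses only the braided category of the first.
In Section~\ref{sec:reflections} we take the subdiagram to be one vertex and
reverse its root, which gives the reflection functor.
Section~\ref{sec:finite} shows that every real root is a difference of two
weights of the module and completes the proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:LG} and~\ref{sec:exterior} contain the applications.

\section{Conventions}\label{sec:conventions}

Categories and functors are \(\kk\)-linear, and monoidal functors are
strong.  We write \((k)_q=1+q+\dots+q^{k-1}\).

\subsection{Long knots and braid closures}

Let \(M\) be an object of a braided category, with braiding \(c\) and left
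dual \(M^*\).  Represent an oriented knot \(K\) by a long diagram of writhe
zero that is normal, meaning that all extrema are oriented from right to
left.  Evaluating crossings by \(c^{\pm1}\) and extrema by \(\ev\) and
\(\coev\) gives \(J_M(K)\in\End(M)\).

Suppose the category has a faithful monoidal functor to vector spaces.  The
mixed crossings are then the partial transposes of \(c_{M,M}^{\pm1}\) and
their inverses, so \(J_M(K)\) is the state sum of \cite[Section~2]{GK} for
the \(R\)-matrix \(c_{M,M}\).  It is a knot invariant, and rescaling the
\(R\)-matrix does not change it.  In a ribbon category, it is the
Reshetikhin--Turaev invariant of the zero-framed long knot.

Let \(\beta\) be a braid on \(m\) strands whose closure has components
colored by \(M_1,\dots,M_s\), the first strand lying in the first component.
Close the strands \(2,\dots,m\) on the right, using \(\coev\) and the cap
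\[
 \kappa_M=\ev\circ c_{M^*,M}^{-1}:M\ot M^*\to\mathbf 1 .
\]
Denote the result by \(\langle\beta\rangle\in\End(M_1)\).

The reverse \(\cD^{\rev}\) of a braided category has tensor product
\(M\ot^{\rev}N=N\ot M\) and braiding \(c^{\rev}_{M,N}=c_{N,M}\).

\begin{lemma}\label{lem:functorial}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(g:M\to N\) is a morphism of dualizable objects, then
\(gJ_M(K)=J_N(K)g\).
\item Braided monoidal functors preserve \(J_M(K)\) and
\(\langle\beta\rangle\).
\item The identity functor, with tensorator \(c\), is a braided equivalence
between \(\cD\) and \(\cD^{\rev}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), slide \(g\) along the strand by naturality.  For (b), a monoidal
functor takes a duality to a duality, and duals are unique up to a unique
isomorphism, which cancels at the two ends of each downward edge.  Part (c)
follows from the hexagon identities.
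\end{proof}

\subsection{Yetter--Drinfeld modules}

Let \(H\) be a Hopf algebra with invertible antipode in a category with
braiding \(\tau\), and let \(\phi\) be an automorphism.  A right
Yetter--Drinfeld \emph{f-module} \cite{GK} is an object \(Y\) with an
automorphism \(\phi_Y\), a right action \(\lambda\) and a right coaction
\(\delta\), both compatible with the automorphisms, such that
\begin{multline}\label{eq:YD}
 (1\ot\nabla)(\tau_{H,Y}\ot1)(\phi\ot\delta\lambda)(\tau_{Y,H}\ot1)(1\ot\Delta)\\
 =(\lambda\ot\nabla)(1\ot\tau_{H,H}\ot1)(\delta\ot\Delta).
\end{multline}
Its \(R\)-matrix is
\begin{equation}\label{eq:T}
 T=(\phi_Y\ot\lambda)(\tau_{Y,Y}\ot1)(1\ot\delta).
\end{equation}
The left versions have the tensor factors in the opposite order.  In both
versions, the automorphism occurs exactly at the crossings \(\tau_{Y,H}\) and
\(\tau_{Y,Y}\), where it acts on the second input.

Omitting the automorphisms gives ordinary Yetter--Drinfeld modules.  They
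form a braided category, with braiding \eqref{eq:T}, in which a module is
dualizable if its underlying object is \cite{Bespalov}.

We write \(H_\phi\) for \(H\) as a right f-module.  Its coaction is
\(\Delta\), and a primitive element \(x\) acts by
\begin{equation}\label{eq:adjoint}
 y\tri x=yx-\nabla(\phi\ot1)\tau(y\ot x).
\end{equation}
The left f-module structure on \(H\) has action \(\nabla\).

\section{The automorphism as a degree}\label{sec:degree}

Let \(\widehat\cC\) have as objects the triples \((A,\phi_A,k)\), where
\(A\in\cC\), \(\phi_A\) is an automorphism and \(k\in\mathbb Z\).  Morphisms
preserve \(k\) and commute with the automorphisms.  The integers add under
tensor product.  For \((A,\phi_A,k)\) and \((B,\phi_B,l)\), put
\[
 \widehat\tau_{A,B}=\tau_{A,B}(1\ot\phi_B^{\,k}).
\]
This is a braiding, since \(\phi_{B\ot B'}=\phi_B\ot\phi_{B'}\).  Place \(H\)
in degree \(0\) and \(Y\) in degree \(1\).  Then \eqref{eq:YD} is the ordinary
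Yetter--Drinfeld identity in \(\widehat\cC\), and \eqref{eq:T} is the ordinary
braiding.  The same holds on the left.  In particular, \(J_Y(K)\) is an
endomorphism of the f-module \(Y\), and it is natural in \(Y\).

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Write \(J=J_Y(K)\).  It preserves the grading, because \(T\) does.  Every
coloring module has \(Y^0=\kk1\), so \(J(1)=\zeta\cdot1\) for some scalar
\(\zeta\).  Let \(\varepsilon:Y\to\kk\) be the projection to degree zero.

If \(Y\subset H_\phi\), then \(J\) is a comodule map and
\(\varepsilon J=\zeta\varepsilon\).  Hence
\[
 J=(\varepsilon\ot1)\Delta J=(\varepsilon J\ot1)\Delta=\zeta\id .
\]
Two submodules \(Y,Y'\) have the same scalar, since both embed in \(Y+Y'\).

If \(Y\) is a left quotient, then \(J\) is a module map and \(1\) generates
\(Y\).  So again \(J=\zeta\id\).

It remains to compare the two sides.  The reverse of the category of left
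Yetter--Drinfeld modules in \(\widehat\cC\) is the category of right ones in
\(\widehat\cC^{\rev}\).  The equivalence
\(\widehat\cC^{\rev}\simeq\widehat\cC\) of Lemma~\ref{lem:functorial}(c)
carries \(H\) to \((H,\nabla\tau,\tau^{-1}\Delta)\), which the antipode
identifies with \(H\).  We obtain a braided equivalence from left to right
modules that is the identity on underlying objects and morphisms.  It turns a
left quotient \(Y\) into a graded right f-module \((Y,\lambda,\delta)\) with
the same \(J\).

Put \(\iota=(\varepsilon\ot1)\delta:Y\to H_\phi\).  This is a graded comodule
map, and \(\iota(1)=1\).  By the grading,
\(\varepsilon\lambda=\varepsilon\ot\varepsilon\).  Applying
\(\varepsilon\ot1\) to \eqref{eq:YD} therefore shows that \(g=\iota\lambda\)
satisfies
\[
 \nabla(\phi\ot g)(\tau_{Y,H}\ot1)(1\ot\Delta)=\nabla(\iota\ot1).
\]
The identity \eqref{eq:YD} for \(H_\phi\) shows that
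\(g(y\ot h)=\iota(y)\tri h\) satisfies the same equation.  The equation
determines \(g\) on \(Y\ot H^k\) by induction on \(k\).  Thus \(\iota\) is a
morphism of f-modules, and \(Y\) has the same scalar as
\(\iota(Y)\subset H_\phi\).
\end{proof}

\section{Lowest weight modules}\label{sec:lowest}

\subsection{Triples}

Let \(X\) be an object of a category \(\cD\) with braiding \(\tau\).  Let
\(\cD\langle X\rangle\) be the monoidal category of triples \((M,\sa,\sbb)\),
where \(\sa:M\ot X\to M\) and \(\sbb:M\to M\ot X\), with tensor product
\begin{equation}\label{eq:tensor-ab}
\begin{aligned}
 \sa_{M\ot N}&=1\ot\sa_N+(\sa_M\ot1)(1\ot\tau_{N,X}),\\
 \sbb_{M\ot N}&=1\ot\sbb_N+(1\ot\tau_{X,N})(\sbb_M\ot1).
\end{aligned}
\end{equation}
We call a triple \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \sbb\sa-(\sa\ot1)(1\ot\tau_{X,X})(\sbb\ot1)=1-\tau_{X,M}\tau_{M,X}.
\end{equation}
The degree-one parts of the action and coaction of a Yetter--Drinfeld module
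over the Nichols algebra \(\fB(X)\) form an admissible triple.  Indeed,
\eqref{eq:admissible} is the degree-one part of \eqref{eq:YD} with
\(\phi=\id\).  This assignment is strictly monoidal.  A Nichols algebra and
its graded dual are both generated in degree one \cite{AS}.  Consequently,
the module and its triple have the same morphisms and the same subobjects.

Now let \(\Gamma\) be an abelian group with a bicharacter \(\chi\), and put
\(\tchi(\mu,\nu)=\chi(\mu,\nu)\chi(\nu,\mu)\).  Let \(\cV\) be the category of
\(\Gamma\)-graded spaces, with \(\tau(v\ot w)=\chi(|v|,|w|)w\ot v\).  Fix
linearly independent \(\alpha_i\in\Gamma\), and put
\[
 X=\bigoplus_{i\in I}\kk x_i,\qquad |x_i|=\alpha_i,\qquad
 q_{ij}=\chi(\alpha_i,\alpha_j),\qquad \fB=\fB(X).
\]
Write \(\sa(v\ot x_i)=e_iv\) and \(\sbb(v)=\sum_if_iv\ot x_i\).  Then
\eqref{eq:tensor-ab} and \eqref{eq:admissible} become
\begin{gather}
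\begin{aligned}
 e_i(v\ot w)&=v\ot e_iw+\chi(|w|,\alpha_i)\,e_iv\ot w,\\
 f_i(v\ot w)&=v\ot f_iw+\chi(\alpha_i,|w|)\,f_iv\ot w,
\end{aligned}\label{eq:tensor}\\
 (f_je_i-q_{ji}e_if_j)v=\delta_{ij}\bigl(1-\tchi(|v|,\alpha_i)\bigr)v.
 \label{eq:relation}
\end{gather}
Substitution shows that \eqref{eq:tensor} preserves \eqref{eq:relation}.

Let \(\cZ\) be the rigid braided category of finite-dimensional
Yetter--Drinfeld modules over \(\fB\) in \(\cV\), and let \(c\) be its
braiding.  This is the category that we mean by weight modules over the
Drinfeld double.  Let \(\cS\subset\cZ\) be the full subcategory of objects
isomorphic to tensor products of simple objects.  It is closed under duals.

\subsection{Simple modules and their braiding}

A nonzero homogeneous vector is \emph{singular} if all the \(f_i\) kill it.
For \(\nu\in\Gamma\), let \(\phi(x_i)=\tchi(\nu,\alpha_i)x_i\), and let
\(\fB[\nu]\) be \(\fB_\phi\) with all degrees shifted by \(\nu\).  The shift
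multiplies the two crossings on the left of \eqref{eq:YD} by factors whose
product is \(\phi\).  Thus \(\fB[\nu]\) is an ordinary Yetter--Drinfeld
module.  Since \(\fB\) is a Nichols algebra, the only singular vectors of
\(\fB[\nu]\) are the multiples of \(1\).  Put \(L(\nu)=1\tri\fB\).

\begin{lemma}\label{lem:simple}
\(L(\nu)\) is the smallest nonzero submodule of \(\fB[\nu]\), and
\(\End L(\nu)=\kk\).  Every finite-dimensional simple admissible triple in
\(\cV\langle X\rangle\) is isomorphic to \(L(\nu)\), where \(\nu\) is the
degree of a singular vector.
\end{lemma}

\begin{proof}
By \eqref{eq:relation}, the words in the \(e_i\) applied to a singular vector
of degree \(\nu\) span a subtriple.  Its degrees lie in
\(\nu+\sum_i\mathbb N\alpha_i\), and its part of degree \(\nu\) is a line.
Every nonzero subtriple of \(\fB[\nu]\) contains a singular vector, hence
contains \(1\).  This proves the first sentence.

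A finite-dimensional simple admissible triple \(M\) has a singular vector
\(v\), say of degree \(\nu\).  The subtriple of \(M\oplus L(\nu)\) generated
by \((v,1)\) contains neither \((v,0)\) nor \((0,1)\).  By simplicity, it is
the graph of an isomorphism.
\end{proof}

\begin{lemma}[Uniqueness of the braiding]\label{lem:unique}
Let \(M,N\in\cZ\), with \(N\) simple and \(w_0\in N\) singular.  Then
\(c_{M,N}\) is the only linear map \(M\ot N\to N\ot M\) that commutes with all
the \(e_i\) and agrees with \(\tau\) on \(M\ot w_0\).
\end{lemma}

\begin{proof}
Since \(\delta(w_0)=w_0\ot1\), the braiding has these properties.  By
\eqref{eq:tensor},
\[
 v\ot e_iw=e_i(v\ot w)-\chi(|w|,\alpha_i)e_iv\ot w .
\]
Hence \(M\ot w_0\) generates \(M\ot N\) under the \(e_i\).
\end{proof}

\subsection{Twisting}

Take a Nichols algebra of diagonal type and automorphisms
\(\phi_k(x_i)=t_{k,i}x_i\), \(1\le k\le s\).  Let \(\tri_k\) be the action of
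\(\fB_{\phi_k}\), and put \(L_k=1\tri_k\fB\).  The colored form of
\eqref{eq:T} is
\begin{equation}\label{eq:Tkl}
 T_{kl}:L_k\ot L_l\to L_l\ot L_k,\qquad
 T_{kl}(u\ot y)=\sum\chi(|u|,|y_{(1)}|)\,\phi_k(y_{(1)})\ot u\tri_ky_{(2)},
\end{equation}
with unshifted degrees.  Let \(\Gamma_0\) be the free abelian group on the
\(\alpha_i\) and symbols \(\nu_k\).  Extend the matrix \((q_{ij})\) to a
bicharacter \(\chi_0\) by
\begin{equation}\label{eq:chi0}
 \chi_0(\nu_k,\alpha_i)=t_{k,i},\qquad \chi_0(\alpha_i,\nu_k)=1,\qquad
 \chi_0(\nu_k,\nu_l)=z_{kl},
\end{equation}
where the \(z_{kl}\in\kk^\times\) are arbitrary.  In the resulting category
\(\cZ_0\), we have \(L(\nu_k)=L_k\), and the braiding of \(L_k\) with \(L_l\)
is \(z_{kl}T_{kl}\).

\begin{lemma}\label{lem:twist}
Let \(\cZ\) be given by any \((\Gamma,\chi)\) with the same Dynkin diagram.
Suppose that \(\nu_k\in\Gamma\) satisfy \(\tchi(\nu_k,\alpha_i)=t_{k,i}\), and
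take \(z_{kl}=\chi(\nu_k,\nu_l)\).  Then \(\dim L_k=\dim L(\nu_k)\).  When
these dimensions are finite, a braided monoidal functor \(\cZ_0\to\cZ\) sends
each \(L_k\) to \(L(\nu_k)\).
\end{lemma}

\begin{proof}
Pull \(\chi\) back to \(\Gamma_0\).  This changes neither the operators nor
the braidings.  Now \(\chi(\mu,\mu)=\chi_0(\mu,\mu)\) for all \(\mu\).  Since
\(\Gamma_0\) is free, the alternating bicharacter \(\chi/\chi_0\) equals
\(\sigma(\mu,\mu')/\sigma(\mu',\mu)\) for some bicharacter \(\sigma\).  The
identity functor with tensorator \(\sigma\) is then a braided equivalence
between the two categories of graded spaces.  It identifies the Nichols
algebras and their Yetter--Drinfeld modules, and it preserves degrees.
\end{proof}

Thus the scalar \(J_{L(\nu)}(K)\) depends only on the marked diagram
\(\mathbf d=(q_{ii},\tq_{ij};\tchi(\nu,\alpha_i))\).  We denote it by
\(\sJ_K(\mathbf d)\).  By Theorem~\ref{thm:scalar}, it is the scalar of every
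coloring module with that marked diagram.

\subsection{Quantum supergroups}\label{sec:supergroups}

Let \(\mathfrak h^*\) be a complex vector space with a symmetric bilinear
form.  Fix linearly independent \(\alpha_i\in\mathfrak h^*\) with parities
\(\bar\alpha_i\), and let \(Q=e^\hbar\) with \(Q^2\ne1\).  A \emph{weight
module} is a finite-dimensional super vector space graded by
\(\mathfrak h^*\), with operators \(E_i,F_i\) of weights \(\pm\alpha_i\) and
parity \(\bar\alpha_i\), such that
\[
 [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{Q-Q^{-1}},
 \qquad K_i=Q^{(\alpha_i,\mu)}\ \text{ in weight }\mu .
\]
Tensor products are formed with
\(\Delta E_i=E_i\ot K_i+1\ot E_i\) and
\(\Delta F_i=F_i\ot1+K_i^{-1}\ot F_i\).  Put
\[
 \Gamma=\mathfrak h^*\times\mathbb Z/2,\qquad
 \chi\bigl((\mu,\bar\mu),(\nu,\bar\nu)\bigr)
 =(-1)^{\bar\mu\bar\nu}Q^{(\mu,\nu)}.
\]

Let \(\cU\) be a full rigid monoidal subcategory of weight modules, closed
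under submodules.  Assume that it has a braiding that agrees with \(\tau\) on
\(v\ot w\) whenever all \(F_iw=0\).  This holds for every braiding given by an
\(R\)-matrix \(Q^{(\cdot,\cdot)}(1+\sum E\ot F)\), with \(E\) and \(F\) words
of positive length.  It covers the Drinfeld--Jimbo quantum groups, the quantum
supergroups of \cite{Yamane}, and their unrolled restricted forms at roots of
unity.

\begin{proposition}\label{prop:supergroups}
There is a braided monoidal functor from the tensor products of simple objects
of \(\cU\) to \(\cS\).  It sends a simple module whose lowest weight vector
has degree \(\nu\in\Gamma\) to \(L(\nu)\).
\end{proposition}

\begin{proof}
Let \(\Pi\) be the parity operator, and put
\[
 e_i=E_i\Pi^{\bar\alpha_i},\qquad
 f_i=(Q-Q^{-1})Q^{-(\alpha_i,\alpha_i)}F_iK_i\Pi^{\bar\alpha_i}.
\]
The commutator relation becomes \(f_je_i-q_{ji}e_if_j=\delta_{ij}(1-K_i^2)\),
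which is \eqref{eq:relation}.  The coproduct becomes \eqref{eq:tensor}.
Lemma~\ref{lem:simple} identifies the simple modules, and
Lemma~\ref{lem:unique} identifies the braidings of pairs of simple modules.
The hexagon identities extend this to their tensor products.
\end{proof}

\section{Restriction in stages}\label{sec:stages}

Let \(I_0\subset I\), and let \(\cR\) be the category \(\cZ\) formed with the
vertices in \(I_0\) only.  Write \(c^0\) for its braiding.  For
\(j\notin I_0\), let \(X_j\) be the simple module for \(I_0\) with singular
vector \(x_j\) of degree \(\alpha_j\).  In this section we assume that every
\(X_j\) is finite-dimensional, and we put \(W=\bigoplus_{j\notin I_0}X_j\).

Let \(\pi_k:N\ot X_k\to N\) take the coefficient of \(x_k\).  The
\emph{corner} of a morphism \(g:M\ot X_j\to N\ot X_k\) in \(\cR\) is the map
\(v\mapsto\pi_kg(v\ot x_j)\).  We use the same term when \(X_j\) or \(X_k\) is
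replaced by the unit object.

\begin{lemma}\label{lem:corner}
A morphism with zero corner is zero.
\end{lemma}

\begin{proof}
For \(i\in I_0\), equation \eqref{eq:tensor} gives
\begin{equation}\label{eq:pi}
 \pi_ke_i=q_{ki}e_i\pi_k .
\end{equation}
Since \(M\ot x_j\) generates \(M\ot X_j\) under the \(e_i\), we get
\(\pi_kg=0\).  So the image of \(g\) is a subspace of \(\ker\pi_k\) that is
stable under the \(f_i\).

Grade \(X_k\) by the number of operators \(e_i\) applied to \(x_k\).  If the
image is nonzero, choose an element \(y\) in it whose first nonzero component
\(y_l\in N\ot X_k^l\) has \(l\) minimal.  Then \(l\ge1\).  The component of
\(f_iy\) in \(N\ot X_k^{l-1}\) is \((1\ot f_i)y_l\).  This is nonzero for some
\(i\), because \(X_k^l\) contains no singular vector.  That contradicts the
choice of \(l\).
\end{proof}

An object of \(\cR\langle W\rangle\) is a module \(M\in\cR\) with morphisms
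\(\sa_j:M\ot X_j\to M\) and \(\sbb_j:M\to M\ot X_j\).  Define
\(\Res M\in\cV\langle X\rangle\) by keeping \(e_i,f_i\) for \(i\in I_0\), and
letting \(e_j,f_j\) be the corners of \(\sa_j,\sbb_j\) for \(j\notin I_0\).

\begin{proposition}\label{prop:stages}
The functor \(\Res\) is strictly monoidal and fully faithful.  The triples
\(M\) and \(\Res M\) have the same subobjects, and one is admissible if and
only if the other is.
\end{proposition}

\begin{proof}
Because \(x_j\) is singular and the action raises degrees,
\begin{equation}\label{eq:leading}
 c^0_{N,X_j}(w\ot x_j)=\tau(w\ot x_j),\qquad
 \pi_jc^0_{X_j,N}=\pi_j\tau_{X_j,N}.
\end{equation}
So the corners of \eqref{eq:tensor-ab} are the formulas \eqref{eq:tensor},
and \(\Res\) is monoidal.

If \(g:\Res M\to\Res N\) is a morphism, then \(g\) lies in \(\cR\).  The
morphisms \(g\sa_j-\sa_j(g\ot1)\) and \(\sbb_jg-(g\ot1)\sbb_j\) have zero
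corner, so they vanish.  If \(N\subset\Res M\) is a subobject, the same
argument applies to the induced maps \(N\ot X_j\to M/N\) and
\(N\to(M/N)\ot X_j\).

Finally, consider the relations \eqref{eq:relation}.  They hold when both
indices lie in \(I_0\).  Let \(i\in I_0\) and \(j\notin I_0\).  Then
\(f_ie_j=q_{ij}e_jf_i\), since \(\sa_j\) commutes with \(f_i\).  Also
\(f_je_i=q_{ji}e_if_j\), by \eqref{eq:pi} and because \(\sbb_j\) commutes with
\(e_i\).  For \(j,k\notin I_0\), the component \(M\ot X_j\to M\ot X_k\) of
\eqref{eq:admissible} is
\[
 \sbb_k\sa_j-(\sa_j\ot1)(1\ot c^0_{X_k,X_j})(\sbb_k\ot1)
 =\delta_{jk}\bigl(1-c^0_{X_j,M}c^0_{M,X_j}\bigr).
\]
By \eqref{eq:leading}, its corner is the relation \eqref{eq:relation} between
\(f_k\) and \(e_j\).  The two are equivalent by Lemma~\ref{lem:corner}.
\end{proof}

As a first consequence, the Nichols algebra \(\fB(W)\), which is in general
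not of diagonal type, gives a diagonal invariant.  Theorem~\ref{thm:scalar}
applies to it, since by Tannaka reconstruction \(\cR\) is the category of
finite-dimensional comodules over a coquasitriangular Hopf algebra.

\begin{proposition}\label{prop:parabolic}
Let \(\phi\) act on \(X_j\subset\fB(W)\) by \(t_j\), and put \(t_i=1\) for
\(i\in I_0\).  The scalar of any coloring module of \((\fB(W),\phi)\) is
\(\sJ_K(q_{ii},\tq_{ij};t_i)\).
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:scalar}, we may take a minimal nonzero graded submodule
\(Y\subset\fB(W)_\phi\).  Use the bicharacter \eqref{eq:chi0} with \(s=1\) and
\(z_{11}=1\), and shift \(Y\) by \(\nu=\nu_1\).  The shift remains in \(\cR\),
because \(\nu\) braids trivially with the roots in \(I_0\).  As in
Section~\ref{sec:degree}, \(Y\) becomes an ordinary Yetter--Drinfeld module
over \(\fB(W)\), with braiding \(T\).

Its triple is simple and admissible.  So \(\Res Y\cong L(\nu)\), by
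Proposition~\ref{prop:stages} and Lemma~\ref{lem:simple}.  The map \(T\)
commutes with all the \(e_i\) and agrees with \(\tau\) on \(Y\ot1\).  By
Lemma~\ref{lem:unique}, it is the braiding of \(L(\nu)\).
\end{proof}

\section{Reflections}\label{sec:reflections}

Fix \(p\in I\) and take \(I_0=\{p\}\).  Write \(\alpha,q,x,e,f\) for
\(\alpha_p,q_{pp},x_p,e_p,f_p\).

\subsection{Rank one}

Let \(\ell\le\infty\) be the least positive integer with \((\ell)_q=0\), so
that \(\fB(\kk x)\) has basis \(x^k\), \(k<\ell\).  The objects of \(\cR\) are
the finite-dimensional admissible triples with \(e^\ell=f^\ell=0\), a
condition that is empty if \(\ell=\infty\).  Indeed, the coaction must be
\(\delta(v)=\sum_kf^kv\ot x^k/(k)_q!\).  The identity \eqref{eq:YD} for the
generator \(x\) then reads
\[
 (f^ke-q^kef^k)v=(k)_q\bigl(1-q^{1-k}\tchi(|v|,\alpha)\bigr)f^{k-1}v,
\]
and this follows from \eqref{eq:relation} by induction.  The braiding is
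\begin{equation}\label{eq:rank-one}
 c^0(v\ot w)=\sum_{k<\ell}\frac{\chi(|v|,|w|-k\alpha)}{(k)_q!}\,f^kw\ot e^kv .
\end{equation}
If \(fv=0\), a similar induction gives
\begin{equation}\label{eq:string}
 fe^kv=(k)_q\bigl(1-q^{k-1}\tchi(|v|,\alpha)\bigr)e^{k-1}v.
\end{equation}

Let \(\cR'\) be the same category for the root \(-\alpha\).  For \(M\in\cR\),
let \(\Omega M\) be the same graded space with operators
\[
 e'v=q\,\tchi(|v|,\alpha)^{-1}fv,\qquad f'v=ev.
\]

\begin{lemma}\label{lem:Omega}
\(\Omega:\cR\to\cR'\) is a braided monoidal equivalence, with tensorator
\(\Theta_{M,N}=\tau_{M,N}^{-1}c^0_{M,N}:\Omega(M\ot N)\to\Omega M\ot\Omega N\).
\end{lemma}

\begin{proof}
Let \(|v|=\mu\) and \(|w|=\mu'\).  We have
\[
 (f'e'-qe'f')v=\tchi(\mu,\alpha)^{-1}(qef-fe)v
 =\bigl(1-\tchi(\mu,-\alpha)\bigr)v .
\]
So \(\Omega M\in\cR'\), and \(\Omega\) is invertible.  Since \(c^0\) commutes
with \(e\) and \(f\), conjugation by \(\Theta\) turns these operators into
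\begin{align*}
 \tau^{-1}e\tau(v\ot w)&=v\ot ew+\chi(\alpha,\mu')^{-1}ev\ot w,\\
 \tau^{-1}f\tau(v\ot w)&=\tchi(\mu,\alpha)v\ot fw+\chi(\alpha,\mu')fv\ot w .
\end{align*}
The first line is \eqref{eq:tensor} for \(f'\).  The second, multiplied by
\(q\tchi(\mu+\mu',\alpha)^{-1}\), is \eqref{eq:tensor} for \(e'\).  Thus
\(\Theta\) is an isomorphism in \(\cR'\).

On three factors, both composites of tensorators equal the half twist for
\(c^0\) followed by the inverse half twist for \(\tau\).  So \(\Omega\) is
monoidal.  The transported braiding is
\(\Theta_{N,M}c^0_{M,N}\Theta_{M,N}^{-1}=\tau_{N,M}^{-1}c^0_{N,M}\tau_{M,N}\).
By \eqref{eq:rank-one}, it sends \(v\ot w\) to
\[
 \sum_{k<\ell}\frac{q^{k^2}\chi(\mu,\mu')}{(k)_q!\,\chi(\alpha,\mu)^k}\,
 e^kw\ot f^kv .
\]
Since \(e'^kv=q^{k^2}\tchi(\mu,\alpha)^{-k}f^kv\), this is
\eqref{eq:rank-one} for \(\cR'\).
\end{proof}

\subsection{Root strings}

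For \(j\ne p\), put
\[
 m_j=\min\{m\ge0:(m+1)_q(1-q^m\tq_{pj})=0\}\in\mathbb N\cup\{\infty\}.
\]
By \eqref{eq:string}, \(\dim X_j=m_j+1\).

\begin{lemma}\label{lem:extend}
Let \(M\in\cZ\) be simple.  If \(m_j=\infty\), then \(e_j=0\) on \(M\).  If
all \(m_j\) are finite, then \(M\) is the restriction of an object of
\(\cR\langle W\rangle\).
\end{lemma}

\begin{proof}
Put \(b_k=(k)_q(1-q^{k-1}\tq_{pj})\).  Let \(\widetilde X_j\) be the
admissible rank-one triple with basis \(z_k\), \(k\ge0\), where
\(|z_k|=\alpha_j+k\alpha\), \(ez_k=z_{k+1}\) and \(fz_k=b_kz_{k-1}\).  Define
operators on \(M\) by
\[
 A_0=e_j,\qquad A_{k+1}=eA_k-\chi(|z_k|,\alpha)A_ke,
\]
and put \(\widetilde\sa(v\ot z_k)=A_kv\).  By construction,
\(\widetilde\sa\) commutes with \(e\).  It commutes with \(f\) on
\(M\ot z_0\), because \(fe_j=q_{pj}e_jf\).  By \eqref{eq:relation}, the
vectors on which it commutes with \(f\) form an \(e\)-stable subspace.  Hence
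it commutes with \(f\) everywhere, that is,
\[
 fA_k=b_kA_{k-1}+\chi(\alpha,|z_k|)A_kf .
\]
For degree reasons, \(A_k=0\) when \(k\) is large.  If \(m_j=\infty\), then no
\(b_k\) with \(k\ge1\) vanishes, and descending induction gives \(e_j=0\).

Suppose that \(m_j\) is finite.  By \eqref{eq:adjoint}, \(A_k\) is the action
of \(u_k=e^kx_j\in\fB[0]\).  In \(\fB[0]\) we have \(fu_k=b_ku_{k-1}\).  For
\(i\ne p\) and \(k\ge1\), the vector \(f_iu_k\) is a multiple of \(e^k1=0\).
So all the \(f_i\) kill \(u_{m_j+1}\), which is therefore zero.  Hence
\(\widetilde\sa\) descends to a morphism \(\sa_j:M\ot X_j\to M\) with corner
\(e_j\).

To obtain \(\sbb_j\), we transpose.  Let \(M^{\mathsf T}\) be the dual space,
with the same degrees as \(M\), on which \(e_i\) acts as the transpose of
\(f_i\) and \(f_i\) as the transpose of \(e_i\).  Equations \eqref{eq:tensor}
and \eqref{eq:relation} are preserved if \(\chi(\mu,\nu)\) is replaced by
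\(\chi(\nu,\mu)\).  By Lemma~\ref{lem:simple}, \(M^{\mathsf T}\) and
\(X_j^{\mathsf T}\) are the corresponding simple modules for that bicharacter.
The transpose of \(\sa_j:M^{\mathsf T}\ot X_j^{\mathsf T}\to M^{\mathsf T}\)
is a morphism \(\sbb_j\) with corner \(f_j\).
\end{proof}

\subsection{The reflection functor}

The reflection at \(p\) is \emph{defined} if all \(m_j\) are finite.  Let
\(L(\nu)\) be finite-dimensional, with \(t_p=\tchi(\nu,\alpha)\).  By
\eqref{eq:string},
\[
 d=\min\{m\ge0:(m+1)_q(1-q^mt_p)=0\}
\]
is finite and is the largest exponent with \(e^d1\ne0\).  The reflected marked
diagram is given by
\begin{equation}\label{eq:reflection}
\begin{gathered}
 \alpha_p'=-\alpha_p,\qquad \alpha_j'=\alpha_j+m_j\alpha_p\quad(j\ne p),
 \qquad \nu'=\nu+d\alpha_p,\\
 q'_{ij}=\chi(\alpha_i',\alpha_j'),\qquad t_i'=\tchi(\nu',\alpha_i').
\end{gathered}
\end{equation}
Primes denote the objects built from the \(\alpha_i'\).

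\begin{theorem}[Reflection]\label{thm:reflection}
If the reflection at \(p\) is defined, there is a braided monoidal functor
\(\Phi:\cS\to\cS'\) that preserves underlying graded spaces and sends
\(L(\nu)\) to \(L'(\nu')\).
\end{theorem}

\begin{proof}
The module \(\Omega X_j\) is simple, and its singular vector \(e^{m_j}x_j\)
has degree \(\alpha_j'\).  So \(\Omega W\cong W'\).  The definitions
\eqref{eq:tensor-ab} and \eqref{eq:admissible} use only the linear braided
monoidal structure.  Hence \(\Omega\) induces a monoidal equivalence,
preserving admissibility, in the middle of
\[
 \cV\langle X\rangle\xleftarrow{\ \Res\ }\cR\langle W\rangle
 \xrightarrow{\ \Omega\ }\cR'\langle W'\rangle
 \xrightarrow{\ \Res\ }\cV\langle X'\rangle .
\]
By Lemma~\ref{lem:extend} and Proposition~\ref{prop:stages}, \(\cS\) lies in
the image of the left arrow.  We obtain a monoidal functor \(\Phi\) on
\(\cS\), with tensorator \(\Theta\), which takes simple modules to simple
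admissible triples.  By Lemma~\ref{lem:simple}, it lands in \(\cS'\).

Let \(N=L(\nu)\), and let \(N^0\) be its part with degrees in
\(\nu+\mathbb Z\alpha\).  It is a subobject in \(\cR\), spanned by
\(1,e1,\dots,e^d1\).  The vector \(w_0=e^d1\) is killed by \(f_p'=e\).  It is
killed by every other \(f_j'\) for degree reasons.  Therefore
\(\Phi N\cong L'(\nu')\).

Again for degree reasons, the coaction on \(N^0\) involves only powers of
\(x\).  So \(c_{M,N}\) agrees with \(c^0\) on \(M\ot N^0\), for every simple
\(M\).  By Lemma~\ref{lem:Omega} and the naturality of \(\Theta\), the map
\(\Theta c_{M,N}\Theta^{-1}\) agrees with the braiding of \(\cR'\) on
\(M\ot N^0\).  In particular, it agrees with \(\tau\) on \(M\ot w_0\).  It
commutes with all the \(e_i'\), so it equals \(c'\) by
Lemma~\ref{lem:unique}.  The hexagon identities now show that \(\Phi\) is
braided.
\end{proof}

\section{Finiteness of the root system}\label{sec:finite}

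Iterated reflections produce ordered bases of \(\bigoplus_i\mathbb Z\alpha_i\).
The Weyl groupoid is \emph{full} if all iterated reflections are defined, and
\emph{finite} if they produce only finitely many bases.  These two conditions
define the arithmetic root systems, whose connected Dynkin diagrams are listed
in \cite{H09} for characteristic zero.

\begin{theorem}\label{thm:finite}
Suppose that the Dynkin diagram is connected and that \(\cZ\) has a simple
object \(M\) with \(\dim M>1\).  Then the Weyl groupoid is full and finite.
\end{theorem}

\begin{proof}
We first show that every \(e_i\) is nonzero on \(M\).  If \(e_i=0\), then
\eqref{eq:relation} gives \(\tchi(\mu,\alpha_i)=1\) for every degree \(\mu\)
of \(M\).  If also \(e_j\ne0\), then two degrees of \(M\) differ by
\(\alpha_j\), and so \(\tq_{ij}=1\).  Thus \(e_i=0\) implies \(e_j=0\) at all
neighbors of \(i\).  By connectedness, all the \(e_j\) would vanish, and \(M\)
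would be a line.

It follows that each \(\alpha_i\) lies in the finite set \(D\) of differences
of degrees of \(M\).  By Lemma~\ref{lem:extend}, it also follows that the
reflection at every vertex \(p\) is defined.

The reflected diagram is connected.  Suppose instead that it splits as
\(I_1\sqcup I_2\), with \(p\in I_1\).  For \(j\in I_2\) we have
\(m_j=\dim\Omega X_j-1=m_j'=0\), so \(\alpha_j=\alpha_j'\).  For \(i\in I_1\),
the root \(\alpha_i\) is a combination of \(\alpha_i'\) and \(\alpha_p'\).  The
original diagram would then split in the same way.

By Theorem~\ref{thm:reflection}, \(\Phi M\) is simple and has the same degrees
as \(M\).  So the argument can be repeated indefinitely with the same set
\(D\).  All iterated reflections are defined, and every resulting basis
consists of elements of \(D\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proof of Theorem~\ref{thm:scalar} shows that \(\fB_\phi\) has a nonzero
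finite-dimensional submodule.  So \(L(\nu)\) is finite-dimensional, by
Lemma~\ref{lem:simple}.  Theorem~\ref{thm:scalar} and Lemma~\ref{lem:twist}
give \(J_Y(K)=\sJ_K(\mathbf d)\id\), and identify the scalar with
\(J_{L(\nu)}(K)\).

By Lemma~\ref{lem:twist}, we may assume that \(q_{ij}=1\) whenever \(i\) and
\(j\) lie in different components.  Then \((\fB,\phi)\) is the tensor product
of the Nichols algebras of the components.  Hence \(L(\nu)\), the \(R\)-matrix
and the state sum all factor.  Since \(e_i1=(1-t_i)x_i\), the module of a
component is a line exactly when all its \(t_i\) equal \(1\).  This proves
(i), and (ii) follows from Theorem~\ref{thm:finite}.

Parts (iii) and (iv) follow from Theorem~\ref{thm:reflection} and
Proposition~\ref{prop:supergroups}, respectively, together with
Lemma~\ref{lem:functorial}(b).
\end{proof}

\section{Identification with the colored Links--Gould invariant of links}
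\label{sec:LG}

\subsection{The partial trace}

Let \(h\) act on the part of \(\fB\) of degree \(\sum_ia_i\alpha_i\) by
\(\prod_iq_{ii}^{a_i}\).  For the modules \(Y_n\), this is the parity operator.
For a colored braid on \(m\) strands, let \(T(\beta)\) be the product of the
operators \eqref{eq:Tkl} and their inverses, and put
\begin{equation}\label{eq:trace}
 V(\beta)=\tr_{2,\dots,m}\bigl((1\ot h^{\ot(m-1)})T(\beta)\bigr).
\end{equation}
Let \(w_k\) be the self-writhe of the \(k\)-th component plus the number of its
strands among \(2,\dots,m\).

\begin{lemma}\label{lem:trace}
In \(\cZ_0\), with finite-dimensional colors \(L_k\),
\[
 \langle\beta\rangle
 =\prod_kz_{kk}^{w_k}\prod_{k<l}(z_{kl}z_{lk})^{\lk_{kl}}\;V(\beta).
\]
In particular, \(V(\beta)\) is a scalar.
\end{lemma}

\begin{proof}
Since \(\ev\) is a morphism, \eqref{eq:tensor} shows that on \(L_k^*\)
\[
 (e_i\xi)(v)=-\chi_0(|v|,\alpha_i)^{-1}\xi(e_iv),\qquad
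 (f_i\xi)(v)=-\chi_0(\alpha_i,|v|)^{-1}\xi(f_iv).
\]
Together with \(he_i=q_{ii}e_ih\) and \(hf_i=q_{ii}^{-1}f_ih\), these formulas
show that \(v\ot\xi\mapsto\xi(hv)\) is a morphism
\(L_k\ot L_k^*\to\mathbf 1\).  The space of such morphisms is
\(\Hom(L_k,L_k^{**})\), which has dimension at most one.  Because \(1\) is
singular, \(\kappa(1\ot\xi)=z_{kk}\xi(1)\).  Hence
\(\kappa(v\ot\xi)=z_{kk}\xi(hv)\).

It remains to collect the factors \(z_{kl}^{\pm1}\) at the crossings.  For
\(k\ne l\), the signed number of crossings of component \(k\) over component
\(l\) is \(\lk_{kl}\).
\end{proof}

In a ribbon category, suppose that \(M_k\) has scalar twist \(\theta_k\).  Then
\(\kappa\) is \(\theta_k\) times the ribbon cap.  Hence
\(\langle\beta\rangle\) is \(\prod_k\theta_k^{w_k}\) times the invariant of the
zero-framed closure with the first strand open.

\subsection{The odd reflection}

We use the presentation of \(U_Q(\mathfrak{sl}(2|1))\) in
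\cite[Section~3]{ColoredLG}.  The root \(\alpha_1\) is even, \(\alpha_2\) is
odd, and the Gram matrix is
\(\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)\).  In the
coordinates \(\mu_i=(\alpha_i,\mu)\), the form is
\[
 (\mu,\nu)=-\mu_1\nu_2-\mu_2\nu_1-2\mu_2\nu_2 .
\]
The typical module \(V(n-1,\gamma)\) is simple.  Its lowest weight vector is
even, of weight \((1-n,\gamma+n)\).  If \(\lambda=(n-1,\gamma)\), its twist is
\(\theta=Q^{(\lambda,\lambda-2\alpha_2)}=Q^{-2\gamma(\gamma+n)}\).

\begin{proof}[Proof of \eqref{eq:links} and \eqref{eq:knots}]
By Proposition~\ref{prop:supergroups}, \(V(n-1,\gamma)\) has the marked diagram
\[
 q_{11}=Q^2,\quad \tq_{12}=Q^{-2},\quad q_{22}=-1;\qquad
 t_1=Q^{2-2n},\quad t_2=Q^{2\gamma+2n}.
\]
Reflect at the vertex \(2\).  Here \(m_1=1\), and \(d=1\) because \(t_2\ne1\).
The new singular vector is odd, of weight \(\nu'=(-n,\gamma+n)\), and
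\eqref{eq:reflection} gives
\[
 q'_{11}=q'_{22}=-1,\quad \tq'_{12}=Q^2;\qquad
 t_1'=Q^{2\gamma},\quad t_2'=Q^{-2\gamma-2n}.
\]
After the two vertices are exchanged, this is the marked diagram that defines
\(V_n(Q^{2\gamma+n},Q^2)\).  Theorem~\ref{thm:main} now gives
\eqref{eq:knots}.  The module \(Y_n\) of \cite[Proposition~7.4]{GK} contains
\(L'(\nu')\), and both have dimension \(4n\).  So they coincide.

For links, the same reflection applies to all colors at once.  By
Proposition~\ref{prop:supergroups}, Theorem~\ref{thm:reflection} and
Lemma~\ref{lem:twist}, the scalar \(\langle\beta\rangle\) is the same for the
colors \(V(n_k-1,\gamma_k)\) as for the colors \(Y_{n_k}\) in \(\cZ_0\), where
\[
 z_{kl}=-Q^{(\nu_k',\nu_l')},\qquad
 (\nu_k',\nu_l')=-2\gamma_k\gamma_l-n_k\gamma_l-n_l\gamma_k .
\]
In particular, \(z_{kk}=-\theta_k\).  Lemma~\ref{lem:trace} and the paragraph
after it give
\[
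 LG(\beta)=(-1)^{\sum_kw_k}\prod_{k<l}Q^{2(\nu_k',\nu_l')\lk_{kl}}\;V(\beta).
\]
A component with \(r\) strands has self-writhe congruent to \(r-1\) modulo
\(2\).  So \(w_1\) is even and every other \(w_k\) is odd.  This proves
\eqref{eq:links}.
\end{proof}

Multiplying \(LG(\beta)\) by the modified dimension of the first color gives an
invariant of colored oriented links \cite{GP,ColoredLG}.  In particular, when
all colors are equal, \(V(\beta)\) depends only on the oriented closure of
\(\beta\).  This extends every \(V_n\) to links.

\subsection{Roots of unity}

By definition, \(\Lambda_{\omega,K}(t_1,t_2)\) is the \((1,1)\)-entry of the
invariant of the whole Nichols algebra with \(q_{11}=q_{22}=-1\) and
\(\tq_{12}=\omega\).  By Theorem~\ref{thm:main}, it is \(\sJ_K\) of that marked
diagram.

\begin{proof}[Proof of \eqref{eq:duality}]
Take \(q_{12}=q_{21}=-Q\), \(t_1=Q^{-n}t^{-1}\) and \(t_2=Q^{-n}t\).  Let \(B\)
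be the Hopf algebra over \(\mathbb Z[Q^{\pm1},t^{\pm1}]\) generated by
primitive \(x_1,x_2\) with \(x_1^2=x_2^2=0\).  The alternating words form a
basis.  Put \(P_k=(x_1x_2)^k\) and \(P_k'=(x_2x_1)^k\).

The module \(Y_n\) is spanned by the words of length less than \(2n\) and by
\(P_n+tP_n'\); see \cite[Proposition~7.4]{GK} and \cite[Appendix~B]{Liu}.  This
span is a direct summand of \(B\), so it is an f-submodule over the Laurent
ring.  All crossings in the state sum are built from the structure maps and
\(S^{\pm1}\), and hence have entries in that ring.  We may therefore compute
\(V_{n,K}(t,\omega)\) after specializing \(Q^2\) to \(\omega\).  Let \(\ell\) be
the order of \(\omega\).

For \(k\ge1\), the skew derivations of \(B\) satisfy
\[
 f_1(P_kx_1)=P_k+Q^kP_k',\qquad
 f_1(aP_k+a'P_k')=(a'-Q^ka)\,x_2P_{k-1},
\]
and the same formulas with the indices exchanged.  So the only singular vectors
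of length between \(1\) and \(2\ell\) are the multiples of
\(z=P_\ell+Q^\ell P_\ell'\).  The ideal generated by \(z\) contains all longer
words.  It is therefore the kernel of \(B\to\fB\).  As an element of least
length in this Hopf ideal, \(z\) is primitive.

We have \(x_iz=Q^\ell zx_i\) and \(\chi(\alpha_i,|z|)=Q^\ell\).  Also
\(\phi(z)=(t_1t_2)^\ell z=z\).  By \eqref{eq:adjoint}, \(z\) acts by zero on
\(B_\phi\).  Thus \(Y_n\), with its coaction projected to \(\fB\), is an
f-module over \(\fB\) with the same \(R\)-matrix.  The projection
\(Y_n\to\fB_\phi\) is a morphism that sends \(1\) to \(1\).  By
Lemma~\ref{lem:functorial}(a), the two scalars agree.
\end{proof}

\section{Exterior algebras}\label{sec:exterior}

\begin{proof}[Proof of Theorem~\ref{thm:KM}]
List the basis of \cite{KM} in decreasing order as \(y_1,\dots,y_N\).  They
show that \(\Lambda_{\mathsf p}(\mathbb C^N)\) is the Nichols algebra of the
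braiding
\[
 \varrho(y_k\ot y_l)=
 \begin{cases}
 -y_k\ot y_k,&k=l,\\
 -y_l\ot y_k+(\mathsf p-1)y_k\ot y_l,&k<l,\\
 -\mathsf p\,y_l\ot y_k,&k>l.
 \end{cases}
\]
Give the \(y_k\) independent degrees \(\eta_k\).  Put
\(\chi(\eta_k,\eta_l)=-1\) for \(k\le l\), and
\(\chi(\eta_k,\eta_l)=-\mathsf p\) for \(k>l\).  Take the roots
\(\alpha_0=\eta_1\) and \(\alpha_k=\eta_{k+1}-\eta_k\) for \(1\le k<N\).  Their
Dynkin diagram is a path.  The vertex \(0\) is labeled \(-1\), the other
vertices are labeled \(\mathsf p^{-1}\), and all edges are labeled
\(\mathsf p\).  For \(\mathsf p=Q^{-2}\), this is the distinguished diagram of
\(\mathfrak{gl}(N|1)\).

Let \(I_0=\{1,\dots,N-1\}\).  Define \(e_ky_k=y_{k+1}\) and
\(f_ky_{k+1}=(1-\mathsf p)y_k\), all other values being zero.  These operators
satisfy \eqref{eq:relation}.  By Lemma~\ref{lem:simple}, they make
\(\mathbb C^N\) the module \(W=X_0\) of Section~\ref{sec:stages}.

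We check that \(\varrho\) commutes with \(e_k\) on \(y_i\ot y_j\).  Unless both
indices lie in \(\{k,k+1\}\), the operator \(e_k\) either vanishes or replaces
\(y_k\) by \(y_{k+1}\) without changing the order of the indices.  In the
remaining case, write \(u=y_k\) and \(v=y_{k+1}\).  Then
\[
 e_k(u\ot u)=u\ot v+v\ot u,\qquad
 e_k(u\ot v)=\mathsf p^{-1}v\ot v,\qquad
 e_k(v\ot u)=v\ot v,
\]
and substitution gives \(\varrho e_k=e_k\varrho\).  Since \(\varrho=\tau\) on
\(W\ot y_1\), Lemma~\ref{lem:unique} shows that \(\varrho=c^0_{W,W}\).

By Proposition~\ref{prop:parabolic}, the invariant of the exterior algebra is
\(\sJ_K(\mathbf d)\), with \(t_0=Q^{2(\gamma+N-1)}\) and all other \(t_k=1\).
The lowest weight \(\nu\) of the \(2^N\)-dimensional module is its highest
weight minus the sum of the \(N\) positive odd roots.  So
\((\nu,\alpha_0)=\gamma+N-1\), and \((\nu,\alpha_k)=0\) for \(k\ge1\).
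Theorem~\ref{thm:main}(iv) completes the proof.
\end{proof}

\section{Concluding remarks}

The identity \(V_n=LG^{(n)}\) is a single reflection, applied to a single row of
Heckenberger's classification.  Theorem~\ref{thm:main} shows that, in diagonal
type and characteristic zero, a nontrivial invariant of rank at least two can
come only from a row of that classification.

Two questions are not settled here.  First, Lemma~\ref{lem:trace} and the
braided functors above compare partial traces of braids for arbitrary simple
colors.  We have not proved in that generality that the result is independent
of the component left open; for \(V_n\) we used the modified trace of
\(\mathfrak{sl}(2|1)\).  Second, outside diagonal type we obtain scalarity, the
equality of the left and right invariants, and the reduction of
Proposition~\ref{prop:parabolic}, but no classification.

\appendix

\section{A parameter dictionary}

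\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Invariant & Vertices & Edges & Marks \(t_i\)\\
\midrule
\(V_n(t,q)\) & \(-1,\,-1\) & \(q\) & \(q^{-n/2}t^{-1},\ q^{-n/2}t\)\\
\(LG^{(n)}(Q^\gamma,Q)\) & \(Q^2,\,-1\) & \(Q^{-2}\) &
 \(Q^{2-2n},\ Q^{2\gamma+2n}\)\\
\(\Lambda_\omega(t_1,t_2)\) & \(-1,\,-1\) & \(\omega\) & \(t_1,\ t_2\)\\
\(\Lambda_{\mathsf p}(\mathbb C^N)\) &
 \(-1,\,\mathsf p^{-1},\dots,\mathsf p^{-1}\) & \(\mathsf p,\dots,\mathsf p\) &
 \(t,\,1,\dots,1\)\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
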